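\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\textsc{alg}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Dynamic Conflict-Free Coloring of Intervals with Many, One,\\
or Almost No Recolorings: Tight Randomized and Amortized Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many colors are needed to maintain a conflict-free coloring of at most $n$ intervals with respect to points, when the expected amortized number of recolorings per insertion or deletion is~$r$. For all $1/n\leq r\leq n$ the answer is $\Theta\bigl((1+1/r)\log n/\log(r+1/r)\bigr)$. In more detail, we prove:
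\begin{itemize}
\item matching upper and lower bounds of $\Theta\bigl(\frac{\log n}{r\log(1/r)}\bigr)$ for $r\leq 1/2$, which show that deletions make the problem strictly harder when $r=o(1)$;
\item a lower bound of $\Omega(\log n/\log(r+1))$ for $r\geq1$. It improves the bound of De Berg et al.\ and extends it to randomized algorithms, and it needs deletions only if $r$ is amortized;
\item a deterministic worst-case algorithm that attains this bound for every $r\geq1$. In particular, $O(\log n)$ colors can be maintained with a single recoloring per update.
\end{itemize}
\end{abstract}

\section{Introduction}
A client in a wireless network can be served if, among the base stations that reach it, one has a frequency that none of the others uses. Conflict-free colorings, introduced by Even et al.~\cite{even} and surveyed by Smorodinsky~\cite{survey}, capture this requirement. We consider stations on a line. A coloring of a set $S$ of intervals is \emph{conflict-free} if at every point covered by $S$ some color occurs exactly once. Three colors suffice for a fixed set. When stations come and go, however, one must either spend more colors or recolor some of the existing intervals.

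The \emph{online} problem, which has neither deletions nor recolorings, is well understood. Abam et al.~\cite{abam14} gave a lower bound of $\Omega(\log n)$ colors and an upper bound of $O(\log^3 n)$, and Abam~\cite{abam21} closed the gap with a greedy algorithm that uses $O(\log n)$ colors. Keszegh et al.~\cite{klp} studied the related problem of avoiding monochromatic points.

De Berg et al.~\cite{source} introduced the \emph{semi-dynamic} problem, which has insertions and recolorings, and the \emph{fully-dynamic} problem, which has deletions as well. Their main theorem states that a deterministic semi-dynamic algorithm with $c$ colors and at most $r>0$ recolorings per insertion satisfies $r>n^{1/(c+1)}/(8c)$. For constant $r$ this gives $c=\Omega(\log n/\log\log n)$. They also maintain $O(\log_t n)$ colors with $O(t\log_t n)$ recolorings per update, and $O(\log U)$ colors with two recolorings if the endpoints come from a universe of size~$U$. They point out that their lower bound says nothing about expected cost. They ask whether deletions lead to a stronger bound, and what happens when recolorings are amortized. Planar versions were studied by De Berg and Markovic~\cite{plane}, but we know of no published improvement of these bounds for intervals.

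\paragraph{Our contributions.}
We answer both questions by determining the whole trade-off, from a constant number of colors to a linear one.

\begin{theorem}\label{th:main}
Let $n\geq2$ and $1/n\leq r\leq n$. The optimal number of colors for a randomized fully-dynamic algorithm with $r$ expected amortized recolorings per update is
\[
\Theta\left(\Bigl(1+\frac1r\Bigr)\cdot\frac{\log n}{\log(r+1/r)}\right).
\]
For $r\geq1$ the upper bound is attained by a deterministic algorithm with at most $r$ recolorings in every update, and the lower bound also holds for semi-dynamic algorithms with at most $r$ expected recolorings in every insertion.
\end{theorem}

Thus, if each update may recolor $r\geq1$ intervals, deletions cost only a constant factor in the number of colors. For $r=o(1)$ they cost more, since without them $O(\log n)$ colors suffice even for $r=0$~\cite{abam21}. We prove the lower bounds in Section~\ref{se:lower} and the upper bounds in Section~\ref{se:upper}.

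\paragraph{Preliminaries: the model and the chain method.}
Intervals are closed and, as in~\cite{source}, the endpoints present at any time are distinct. We let $n$ bound the number of intervals present at the same time; our algorithms need not know it. Giving a new interval its first color is not a recoloring. The adversary is oblivious. An algorithm makes $r$ \emph{expected amortized} recolorings per update if on every sequence of $N$ updates, starting from the empty set, it makes at most $rN$ recolorings in expectation. The coloring must be conflict-free after every update. Our lower bounds apply to the expected number of colors, and our upper bounds on the number of colors hold with certainty.

We use the \emph{chain method} of~\cite{source} in the following form. Take an inclusion-minimal subset of $S$ with the same union as $S$, color it alternately with two colors from left to right, and give the other intervals a \emph{dummy} color. Then at every covered point one of the first two colors occurs exactly once.

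\section{Lower bounds for randomized conflict-free colorings}\label{se:lower}
We prove two bounds, one for each side of $r=1$.

\begin{theorem}\label{th:many}
Let $r\geq1$, $m\geq30$ and $n\geq4$ be integers. Let \alg{} be a semi-dynamic algorithm with at most $r$ expected recolorings in every insertion, or a fully-dynamic algorithm with $r$ expected amortized recolorings per update. If \alg{} uses at most $c$ colors in expectation, then
\[
c\ \geq\ \Bigl(2-\frac{60}{m}\Bigr)\left(1+\left\lfloor\frac{\log(n/4)}{\log(m^3r)}\right\rfloor\right).
\]
\end{theorem}

\begin{theorem}\label{th:few}
Let $m\geq2$ be an integer, and let \alg{} be a fully-dynamic algorithm with $r\leq1/(96m)$ expected amortized recolorings per update. If \alg{} uses at most $c$ colors in expectation, then $c\geq\frac m8\lfloor\log_{12m}n\rfloor$.
\end{theorem}

As in~\cite{source}, we work in rounds and place long intervals over points that are covered only once. Their adversary selects one designated color per round, which requires seeing the coloring and loses a factor~$c$. We use a potential that counts all colors at once. It grows when different parts of the line use different colors, and otherwise a randomly placed interval needs a new color. A deterministic form of this dichotomy is familiar from online coloring; see for instance~\cite{klp}. To obtain amortized bounds we repeatedly build and dismantle the configuration, as Barba et al.~\cite{barba} do for graphs.

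\subsection{The common framework}
Fix integers $w\geq2$, $K\geq6w$ and $h\geq1$, and a complete $K$-ary tree of height~$h$ whose leaves have height~$0$. Give each node $v$ a segment $X_v$ such that the segments of its children are disjoint and lie in the interior of~$X_v$. An internal node $v$ is \emph{built} by a random sequence of updates, drawn with fresh randomness, that inserts exactly $b$ intervals inside $X_v$ and may delete some of them again. Let $S(v)$ be the set of those that remain. A child of $v$ is \emph{free} if its segment meets no interval of~$S(v)$. We require the following.
\begin{description}
\item[(B.1)] Each interval of $S(v)$ has a point that lies in no other interval of $S(v)$ and in no segment of a child.
\item[(B.2)] All but at most $2w$ children are free, and each child is free with probability at least~$1/2$.
\end{description}
\emph{Round $i$} builds the nodes of height $i$ one after another.

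Given any coloring, define the \emph{score} of a color $\kappa$ at a node by $\mu_\kappa(v)=0$ for leaves, and otherwise by
\[
\mu_\kappa(v)=\begin{cases}
1&\text{if $\kappa$ occurs in $S(v)$,}\\
\min\bigl(1,\frac1w\sum_{u\text{ free child of }v}\mu_\kappa(u)\bigr)&\text{if not.}
\end{cases}
\]
The potential $\phi(v):=\sum_\kappa\mu_\kappa(v)$ is at most the number of colors in use. By (B.1) and induction, if $\mu_\kappa(u)>0$ then some point of $X_u$ lies in exactly one interval of the subtree of~$u$, and this interval has color~$\kappa$. Hence, in a conflict-free coloring,
\begin{equation}\label{eq:block}
\text{if $I\supset X_u$ has color $\kappa$ and no other interval of an ancestor of $u$ meets $X_u$, then $\mu_\kappa(u)=0$.}
\end{equation}

Fix a node $v$ of height $i$, a time $\tau$ before it is built and a time $\tau'$ after it is built. We assume that its descendants are built before $\tau$ and keep their intervals until~$\tau'$, that $S(v)$ is present at $\tau'$, and that its ancestors have no intervals while $v$ is being built or at time~$\tau'$. Unprimed scores refer to time $\tau$ and primed ones to~$\tau'$. Expectations are conditioned on the history up to~$\tau$.

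The \emph{damage} $D$ is the total weight of the recolorings between $\tau$ and~$\tau'$. Here a recoloring has weight $1$ if the interval was inserted for~$v$, weight $w^{-(i-1-j)}$ if it belongs to a descendant of height $j<i$, and weight $0$ otherwise. A recoloring in the subtree of a child $u$ changes $\mu_\kappa(u)$ for at most two colors $\kappa$, in each case by at most its weight.

Put $s_\kappa:=\sum_u\mu_\kappa(u)$, summed over all children of~$v$, so that $\bar\phi:=\sum_\kappa s_\kappa/K$ is their average potential. Call $\kappa$ \emph{frequent} if $s_\kappa\geq3w$ and \emph{rare} otherwise. Let
\[
g:=\sum_{\kappa\text{ frequent}}(1-s_\kappa/K),
\]
and let $Y$ be the number of distinct rare colors in $S(v)$ at time~$\tau'$.

\begin{lemma}\label{le:gain}
$\E\phi'(v)\geq\bar\phi+g+(1-6w/K)\,\E Y-2\,\E D/w$.
\end{lemma}
\begin{proof}
In the definition of $\phi'(v)$, replace the scores of the children by their values at time~$\tau$. This changes the result by at most $2D/w$. Let $f_\kappa$ be the sum of $\mu_\kappa(u)$ over the free children. A frequent color has $f_\kappa\geq w$ and so contributes~$1$. A rare color has $f_\kappa<3w$ and contributes at least $f_\kappa/(3w)\geq2f_\kappa/K$. If it occurs in $S(v)$, it contributes $1\geq2f_\kappa/K+1-6w/K$. Since $\E f_\kappa\geq s_\kappa/2$ by (B.2), the lemma follows.
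\end{proof}

\begin{lemma}\label{le:sum}
Suppose that in the situation above we always have $\E\phi'(v)\geq\bar\phi+\gamma-\beta\,\E D$, where $\beta\geq0$. Then an algorithm with $r$ expected amortized recolorings per update uses at least $h(\gamma-6\beta br)$ colors in expectation on some input. If building a node involves no deletions, the same holds for a semi-dynamic algorithm with at most $r$ expected recolorings in every insertion.
\end{lemma}
\begin{proof}
In the semi-dynamic case we execute rounds $1,\ldots,h$. For a node of height $i$, let $\tau$ and $\tau'$ be the start and the end of round~$i$. Averaged over these nodes, the expected damage is at most~$br$. The expected average potential therefore grows by at least $\gamma-\beta br$ from one height to the next.

In the amortized case the input is $\textsc{Play}(1)$, where $\textsc{Play}(i)$ does the following.
\begin{enumerate}
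\item Execute round $i$.
\item If $i<h$, call $\textsc{Play}(i+1)$ exactly $K$ times.
\item Delete the remaining intervals of round $i$.
\end{enumerate}
Each height sees $K^{i-1}\cdot K^{h-i}=K^{h-1}$ builds, so there are $2bhK^{h-1}$ updates. The \emph{checkpoints} of a call are the starting times of its $K$ subcalls; for $i=h$ the only checkpoint is the end of its round. Let $\Phi_i$ be the expectation of $\phi(v)$, averaged over all nodes of height $i$ and all checkpoints of calls $\textsc{Play}(i)$, and let $\Phi_0=0$.

Apply the hypothesis with $\tau$ the start of a call and $\tau'$ one of its checkpoints, and average. This gives $\Phi_i\geq\Phi_{i-1}+\gamma-\beta D_i$, where $D_i$ is the expected damage during an entire call, averaged over the $K^{h-1}$ builds of height~$i$. A recoloring damages at most one build of each height, and its weights for the different heights sum to at most $1+\sum_{k\geq0}w^{-k}\leq3$. Hence $\sum_iD_i\leq 6bhr$, and $\Phi_h\geq h(\gamma-6\beta br)$.

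In both cases the bound holds on average over the random input, and hence for some fixed input.
\end{proof}

\subsection{At least one recoloring per update}
\begin{proof}[Proof of Theorem~\ref{th:many}]
Let $w:=m^2r$, $K:=m^3r$ and $h:=1+\lfloor\log_K(n/4)\rfloor$. To build $v$, number its children from left to right and choose $j\in\{w,\ldots,K-w\}$ uniformly. Insert one interval over the children $j-w+1,\ldots,j$ and one over the children $j+1,\ldots,j+w$. The two overlap in the gap after child $j$ and meet no further children. Then $b=2$, and (B.1) and (B.2) hold. At most $4K^{h-1}\leq n$ intervals are present at any time.

A \emph{run} consists of $w$ consecutive children. It is \emph{light} for $\kappa$ if its scores $\mu_\kappa$ sum to at most $2w/m$. Let $U_\kappa$ be the union of the runs that are light for~$\kappa$.

\begin{claim}
$(1-6/m)\Pr[j\in U_\kappa]\leq1-s_\kappa/K$.
\end{claim}
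\begin{proof}[Proof of claim]
A minimal cover of $U_\kappa$ by light runs covers each child at most twice, so it has at most $2|U_\kappa|/w$ runs. The scores on $U_\kappa$ thus sum to at most $4|U_\kappa|/m$, which gives $K-s_\kappa\geq(1-4/m)|U_\kappa|$. Finally, $j$ has at least $(1-2/m)K$ possible values.
\end{proof}

At time $\tau'$ the two intervals have distinct colors, because some point lies in these two only. By~\eqref{eq:block}, each of the two colors has score $0$ at that time on the $w$ children below its interval. At time $\tau$ these $w$ scores therefore summed to at most~$D$. If $D\leq mr$, then $j-w+1,\ldots,j$ is light for the first color and $j,\ldots,j+w-1$ is light for the second, since $mr+1\leq2w/m$.

Let $Z$ be the number of frequent colors among the two if $D\leq mr$, and let $Z=0$ otherwise. The claim gives $(1-6/m)\E Z\leq g$, and so $\E Z\leq g+12/m$. By Markov's inequality,
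\[
\E Y\ \geq\ 2-g-12/m-2\,\E D/(mr).
\]
Since $Y\leq2$, Lemma~\ref{le:gain} yields $\E\phi'(v)\geq\bar\phi+2-24/m-3\,\E D/(mr)$. By Lemma~\ref{le:sum}, $c\geq h(2-60/m)$.
\end{proof}

With $m=60$ we get $r>(n/4)^{1/c}/60^3$, so the factor $c$ in the bound of~\cite{source} disappears. Equivalently, $c=\Omega(\log n/\log(r+1))$. For an integer $c\geq2$ and $k:=\lfloor c/2\rfloor$, the choice $m=61(k+1)$ gives $r=\Omega(n^{1/k}/k^3)$.

The amortized statement does need deletions. Under insertions alone we can keep a minimal subset with the same union as $S$ properly colored with three colors, and give the rest a dummy color. Indeed, a new interval joins the subset only if it enlarges the union, and after redundant members are dropped it meets at most two others. Each interval is then recolored at most once.

\subsection{Less than one recoloring per update}
We now use deletions to leave behind intervals whose colors the algorithm could not choose.

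\begin{proof}[Proof of Theorem~\ref{th:few}]
Let $w:=m$, $K:=12m$ and $h:=\lfloor\log_Kn\rfloor$; we may assume $h\geq1$. To build $v$, select $m$ of its children uniformly at random. For each selected child $u$ in turn, do the following.
\begin{enumerate}
\item Insert intervals $I_1,\ldots,I_m$ with $X_u=:I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_m$. They stay clear of the other children and of the intervals around them.
\item Choose $j\in\{1,\ldots,m\}$ uniformly, and delete all of these intervals except $I_j$, in order of decreasing index.
\end{enumerate}
Then $b=m^2$, and (B.1) and (B.2) hold. At most $m(K^h-1)/(K-1)+m\leq n$ intervals are present at any time.

We say that $u$ \emph{draws} $\kappa$ if, in the coloring at the end of step~1, $I_j$ is the first of $I_1,\ldots,I_m$ with color~$\kappa$. Whatever happened before $j$ is chosen, each color is drawn with probability at most~$1/m$. Call $u$ \emph{disturbed} if the recolorings of $I_1,\ldots,I_m$ and those in the subtree of $u$ together contribute more than $1/2$ to~$D$.

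\begin{claim}
If $u$ is not disturbed and $I_j$ has color $\kappa$ at time $\tau'$, then $u$ draws $\kappa$ and $\mu_\kappa(u)\leq1/2$.
\end{claim}
\begin{proof}[Proof of claim]
None of $I_1,\ldots,I_m$ is recolored before $\tau'$. For $1\leq k<j$, just before $I_k$ is deleted, a point of $I_k\setminus I_{k-1}$ lies in $I_k$ and $I_j$ only. Their colors therefore differ, so $u$ draws~$\kappa$. By~\eqref{eq:block} we have $\mu'_\kappa(u)=0$, and this score has changed by at most~$1/2$.
\end{proof}

We discard three kinds of selected children. The first are the disturbed ones, of which there are at most~$2D$. The second are those that draw a color already drawn by an earlier child; their expected number is at most $\sum_{k<m}k/m\leq m/2$. The third are the children $u$ that draw a frequent color $\kappa$ with $\mu_\kappa(u)\leq1/2$. For a given $\kappa$, at most $2(K-s_\kappa)$ children satisfy this inequality, and each of them is selected and draws $\kappa$ with probability at most $\frac mK\cdot\frac1m$. The expected number of children of the third kind is thus at most~$2g$.

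By the claim, the remaining children supply distinct rare colors. Hence $\E Y\geq m/2-2g-2\,\E D$, and Lemma~\ref{le:gain} yields $\E\phi'(v)\geq\bar\phi+m/4-2\,\E D$. By Lemma~\ref{le:sum}, $c\geq h(m/4-12m^2r)\geq hm/8$.
\end{proof}

For $1/n\leq r\leq1/192$ we take $m=\lfloor1/(96r)\rfloor$ and obtain $c=\Omega\bigl(\frac{\log n}{r\log(1/r)}\bigr)$. For larger $r$ we apply Theorem~\ref{th:many} with $\lceil r\rceil$. This proves the lower bounds of Theorem~\ref{th:main}.

\section{Upper bounds for fully-dynamic conflict-free colorings}\label{se:upper}
Our algorithms share a hierarchy of subdivisions of the line. It plays the role of the B-tree in~\cite{source}. It is weight-balanced in the manner of~\cite{av}, and its splits are spread over many updates, as is common in search trees with worst-case guarantees~\cite{at}.

Fix an integer $t\geq10$. We maintain a growing set of points called \emph{markers}, and growing subsets $Q_0\supseteq Q_1\supseteq\cdots$ of it, all initially empty. The components of $\Reals\setminus Q_i$ are the \emph{$i$-cells}, or cells of \emph{index}~$i$. For $i\geq1$, the \emph{children} of an $i$-cell $C$ are the $(i-1)$-cells in it, and its \emph{keys} are the points of $Q_{i-1}\cap C$. The \emph{level} of an interval is the least $i$ such that it lies in an $i$-cell, and that cell is its \emph{home}. An interval of positive level contains a key of its home.

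The \emph{weight} of a cell is the number of markers in it. An $i$-cell is \emph{heavy} if its weight is at least $W_i:=450\,t^{i+1}$. A heavy $i$-cell $C$ is \emph{split} by a procedure of at most $16t$ \emph{steps}. The first step chooses a \emph{pivot} $q$ with at least $W_i/3$ markers of $C$ on either side. The pivot is a key of $C$ if $i\geq1$ and a marker if $i=0$. The last step adds $q$ to~$Q_i$. Whenever we place a new marker and some cell containing it is heavy, the heavy cell of least index containing it executes one step of its split.

\begin{lemma}\label{le:cells}
Pivots always exist. Every $i$-cell has weight at most $4W_i/3$, and weight at least $W_i/3$ unless it is $\Reals$. In particular, it has at most $4t$ children. The first $N$ markers start at most $N/(64t)$ splits and trigger at most $N/4$ steps.
\end{lemma}
\begin{proof}
We use induction over time. A pivot clearly exists for $i=0$. It exists for $i\geq1$ because each child has weight at most $4W_{i-1}/3<W_i/3-1$. The two cells created by a split have weight at least $W_i/3$, and hence less than~$W_i$.

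Consider an $i$-cell $C$ of weight $z$ just after a marker is placed, and let $j\leq i$. If the split of some $j$-cell in $C$ has been started, then all $j$-cells in $C$ have weight at least $W_j/3$, so there are at most $3z/W_j$ of them. This number bounds both the finished and the unfinished splits of index $j$ in~$C$. Altogether at most $6z\sum_j1/W_j\leq z/(64t)$ splits of index at most $i$ have been started in~$C$, and they took at most $z/4$ steps. Each of the markers that raised the weight of $C$ to $W_i,\ldots,z-1$ triggered one of these steps. Thus $z-W_i\leq z/4$, that is, $z\leq4W_i/3$. The same count on the whole line proves the last statement.
\end{proof}

With $N$ markers, an $(i-1)$-cell can be heavy only if $i\leq\log_tN$. So only indices up to $\log_tN$ will play a role.

\subsection{At least one recoloring per update}
\begin{theorem}\label{th:det}
Let $S$ be a dynamic set of at most $n$ intervals. A conflict-free coloring of $S$ can be maintained deterministically
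\begin{enumerate}
\item[(i)] with $O(\log n)$ colors and at most one recoloring in every update;
\item[(ii)] for any $t\geq10$, with $O(1+\log_tn)$ colors and $O(t)$ recolorings in every update.
\end{enumerate}
\end{theorem}

As in~\cite{source}, the intervals through a key will be covered by two extreme ones. We need a way of choosing these that lets us reorganize a cell one recoloring at a time, with arbitrary updates in between.

\paragraph{Requests and guards.}
A \emph{request} accepts certain intervals and ranks them in a fixed order. For a point $p$ in an open interval~$R$, the \emph{pair} $(p,R)$ consists of two requests, both accepting the intervals $I$ with $p\in I\subset R$. One prefers smaller left endpoints and the other larger right endpoints. Given a list of requests, each in turn picks its favorite among the acceptable intervals of $S$ not yet picked, if there is one. The picked intervals are the \emph{guards}.

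\begin{lemma}\label{le:guards}
(a) If one interval is added to $S$, or one request is added anywhere in the list, then the set of non-guards gains at most one element and loses none.
(b) If a pair $(p,R)$ in the list accepts $I\in S$, then every point of $I$ lies in a guard containing~$p$.
\end{lemma}
\begin{proof}
For (a), run the two selections side by side. From the moment they first differ, the unpicked intervals of the run with more intervals, or with fewer requests, are those of the other run plus at most one extra interval. Each further request preserves this: either it acts identically in both runs, or it picks the extra interval, and then its pick in the other run, if any, becomes the extra one. So adding an interval creates at most one non-guard, as does \emph{removing} a request; the statement about requests in (a) is to be read in this direction, that is, adding a request creates at most one guard and demotes none. For (b), if $I$ is not a guard, then the two requests picked intervals through $p$ that reach at least as far as $I$ to the left and to the right.
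\end{proof}

Thus an update changes the status of at most one other interval, and adding or removing a request changes the status of at most one interval.

Every key $p$ of a cell $C$ has an open \emph{range} $R(p)\subseteq C$, and the pair $(p,R(p))$ is in the list. This pair accepts only intervals with home~$C$. We maintain the following property.
\begin{description}
\item[(A.1)] Every closed interval $I$ that meets $Q_0$ satisfies $p\in I\subset R(p)$ for some $p\in Q_0$.
\end{description}

\paragraph{Colors and updates.}
There is a dummy color, a palette $0$ with $600t+2$ colors, and for each $i\geq1$ a palette $i$ with $24t$ colors. During part of a split its pivot will be called \emph{rising}. The \emph{rank} of an interval is its level, plus one if it contains a rising pivot of its home. Intervals of rank $0$ are \emph{short}; no request will accept them. To \emph{paint} an interval of rank $i$ is to give it a color of palette $i$ that no other interval inside the same $i$-cell has.

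A new interval is painted if it is short or a guard, and gets the dummy color otherwise. An interval that becomes a guard is painted, with one exception stated below. An interval that stops being a guard gets the dummy color. Inserting a short interval causes no recoloring, and we then place a new marker inside it, which may trigger a step. The split of an $i$-cell $C$ with pivot $q$ has three stages.
\begin{enumerate}
\item Suppose $i\geq1$. The new range of $q$ is $C$. For each other key $p$ of $C$ with $q\in R(p)$, the new range is the component of $R(p)\setminus\{q\}$ containing~$p$. Append the requests of the new pairs, one per step. Then switch to the new ranges, and remove the requests of the replaced pairs, one per step.

If $i=0$, set $R(q):=C$ and append the pair $(q,C)$ in a single step. This is the exception: the guards it picks were short until now, and they keep their colors.

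From the end of this stage on, $q$ is rising.
\item While some guard with home $C$ contains $q$ and has a color of palette~$i$, paint one such guard per step.
\item Add $q$ to $Q_i$. It keeps its range and stops being rising.
\end{enumerate}
Each step makes at most one recoloring, and hence so does each update.

Switching ranges preserves (A.1): an interval accepted by a replaced pair either contains $q$ and lies in~$C$, or lies in the new range of its old key. Stage~3 for $i=0$ preserves it as well, since an interval through $q$ either lies in $C$ or already meets~$Q_0$.

Concurrent splits do not interfere. A key that joins $C$ during its split has a former child of $C$ as its range, and that child does not contain~$q$. So in stage~2 the only pair that accepts intervals with home $C$ through $q$ is $(q,C)$, and after stage~3 every range lies in the cell of its key. For the same reason stage~3 changes no ranks.

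Later we will add at most one auxiliary request to the list, accepting a single interval that is not short. Even then, stage~2 starts with at most three guards to be painted, and no further ones arise because new guards are painted according to their rank. A split therefore has at most $4(4t-1)+3+1=16t$ steps, as required. The rules directly maintain two more properties.
\begin{description}
\item[(A.2)] A guard has a color from the palette of its level or of its rank. A short interval has a color of palette~$0$. Any other interval has the dummy color or a color of palette~$0$.
\item[(A.3)] No two intervals inside the same $i$-cell share a color of palette~$i$.
\end{description}
Painting is always possible. For $i\geq1$, the guards in an $i$-cell whose level or rank is $i$ were picked by at most four requests per key, two per child, and the auxiliary one. These are at most $24t$ requests. In a $0$-cell, every interval with a color of palette $0$ contains its own marker, apart from the new interval and one whose marker we will postpone. By Lemma~\ref{le:cells} there are at most $600t+2$ such intervals.

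\begin{lemma}\label{le:cf}
Every covered point $x$ lies in an interval that, for some $i$, lies inside an $i$-cell and has a color of palette $i$ that is unique at~$x$.
\end{lemma}
\begin{proof}
An interval with a color of palette $i\geq1$ lies inside an $i$-cell, by (A.2). If such an interval contains $x$, we are done by (A.3). Otherwise all guards through $x$ have level~$0$. By (A.1) and Lemma~\ref{le:guards}(b), all intervals through $x$ then have level~$0$, so they lie in one $0$-cell. Each of them is short or contains the rising pivot of this cell, and in the latter case $x$ lies in a guard. Either way a color of palette $0$ occurs at $x$, and it is unique by (A.3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
(i) The structure uses $O(t+t\log_tN)$ colors when it has $N$ markers. We keep $N=O(n)$ by global rebuilding~\cite{overmars}. There are an old and a new copy of the structure, with disjoint sets of colors, and insertions go to the new copy. An insertion is \emph{idle} if the interval is short and its marker triggers no step. An idle insertion has a recoloring to spare, and two of them move one interval from the old copy to the new one, as follows.

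At the first, remove from the old copy a non-guard $I$, or any interval $I$ if all are guards. By Lemma~\ref{le:guards}(a) no other interval changes status. Add $I$ to the new copy and paint it. If it is short, postpone its marker. If not, put an auxiliary request that accepts only $I$ at the front of the list, so that again nothing else changes. At the second idle insertion, place the postponed marker or remove the auxiliary request. Each of the two actions makes at most one recoloring.

A phase starts with an empty new copy and lasts for $2k$ idle insertions, where $k:=|S|+1$ at its start. At its end the old copy is empty, and we discard it and let the new copy become old. By Lemma~\ref{le:cells}, the number $N$ of markers placed in a phase satisfies $N\leq k+2k+N/4$, so $N\leq4(n+1)$. Now take $t=10$.

(ii) Simulate this algorithm with parameter $t$. In either copy, the \emph{bundle} of an $i$-cell consists of the $O(t)$ intervals inside it whose simulated color is in palette~$i$. Color each bundle by the chain method, with two colors reserved for its copy and index, and give all other intervals the dummy color. Bundles that use the same two colors lie in disjoint cells, and by Lemma~\ref{le:cf} the bundles cover every covered point. So the coloring is conflict-free. An update changes $O(1)$ simulated colors and completes $O(1)$ splits. It therefore affects $O(1)$ bundles, and recoloring their old and new members takes $O(t)$ recolorings.
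\end{proof}

Part (i) for bounded $r\geq1$, and part (ii) with $t=\Theta(r)$ for larger $r$, give the upper bound of Theorem~\ref{th:main} for $r\geq1$.

\subsection{Less than one recoloring per update}
For small $r$ randomization is essential. Against a deterministic algorithm, insert $n$ intervals through one point and then repeatedly delete one whose color is unique. Each deletion eliminates a color and each recoloring introduces at most one, so $c\geq(1-2r)n$.

\begin{theorem}\label{th:rand}
For any $t\geq10$, a conflict-free coloring of a dynamic set of at most $n$ intervals can be maintained with $O(t^2+t^2\log_tn)$ colors and $O(1/t^2)$ expected amortized recolorings per update.
\end{theorem}
\begin{proof}
Some intervals will be made \emph{special}, and they remain so until they are deleted. The special intervals are colored by Theorem~\ref{th:det}(i) with $O(\log n)$ colors of their own. No other interval is recolored, so each special interval accounts for at most three recolorings.

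We work in phases. A phase ends as soon as its number $N$ of updates satisfies $N\geq t^2|S|$, so $N\leq t^2n$. At that moment we make all present intervals special; there are at most $N/t^2$ of them. From now on we consider one phase, possibly unfinished, and only the intervals inserted in it. It suffices to make $O(N/t^2)$ of them special in expectation.

The phase starts with an empty hierarchy, in which every split takes a single step. The \emph{class} of an interval is its level at the time of insertion, and it never changes. After inserting an interval of class $0$ we place a marker in it. For an $i$-cell $C$, let $P(C)$ consist of the endpoints of $C$ together with its keys, or its markers if $i=0$. Then $|P(C)|=O(t)$, and every class-$i$ interval that meets $C$ contains a point of~$P(C)$. Such an interval is \emph{narrow} for $C$ if it has an endpoint in~$C$. Otherwise it contains $C$ and is \emph{wide}. No wide interval is inserted while $C$ exists.

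When an interval $I$ with home $C$ is inserted, we form a set $A(I)$ of $O(t^2)$ intervals that are already present, special or not. For each $p\in P(C)$ it contains, among the narrow intervals through~$p$, the $t+1$ that reach furthest to the left and the $t+1$ that reach furthest to the right (all of them if there are fewer). Each class has two palettes of $\Theta(t^2)$ colors. We proceed as follows.
\begin{enumerate}
\item The interval $I$ chooses the second palette of its class with probability $1/t$, and the first otherwise. Its \emph{initial color} is uniform among the colors of that palette that are not initial colors in~$A(I)$. The palettes are so large that at least $16t^2$ choices remain.
\item Independently, $I$ is \emph{sampled} with probability $1/t^2$. A sampled interval is special from the start.
\end{enumerate}
A \emph{trace} is a non-empty set consisting of all intervals of one class that contain some point at some time. After each update, as long as a current trace has neither a special member nor a unique color, we make one of its members special. The resulting coloring is conflict-free. There are at most $1+\log_t(t^2n)$ classes, which gives the bound on the number of colors.

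Call a trace \emph{bad} if it has no sampled member and no unique initial color. Only bad traces are repaired, each at most once, so it remains to bound their expected number. Note that cells, classes, traces and the sets $A(I)$ depend only on the input. If $N\leq t$, then $A(I)$ contains all other present intervals and no trace is bad. So assume $N>t$.

An \emph{event} of a cell is the insertion or deletion of one of its narrow intervals. Each update is an event of at most two cells. Divide the lifetime of each cell into \emph{epochs} of $t$ events, the last of which may have fewer. By Lemma~\ref{le:cells}, the cells of index at most $\log_tN$ have $O(N/t)$ epochs in total. Since endpoints are distinct, every trace of class $i$ occurs at a point inside some $i$-cell. Fix an $i$-cell $C$ and one of its epochs, and consider the traces of class $i$ that occur in $C$ during this epoch. We show that $O(1/t)$ of them are bad in expectation.

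\begin{claim}\label{cl:count}
The traces of size $k$ involve $O(tk)$ intervals, and there are $O(t^2k^2)$ such traces.
\end{claim}
\begin{proof}[Proof of claim]
At most $t$ narrow intervals are inserted or deleted in the epoch. A trace contains all wide intervals present, and their set only shrinks, so at most $k$ wide intervals are involved. Any other involved interval is narrow and present throughout the epoch. Among such intervals through some $p\in P(C)$, it must be one of the $k$ that reach furthest to the left or to the right. This gives $O(tk)$ intervals. Their endpoints cut the line into $O(tk)$ pieces, and their updates cut the epoch into $O(tk)$ periods. A piece and a period determine at most one trace of size~$k$.
\end{proof}

This count is too weak for $k=2$, which is why we introduced the sets~$A(I)$.

\begin{claim}\label{cl:pairs}
All but $O(t)$ traces of size two have the form $\{I,J\}$ with $J\in A(I)$.
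\end{claim}
\begin{proof}[Proof of claim]
Consider a trace $\{I,J\}$ at a point $x$, where $J$ is older than~$I$. First suppose that both predate the epoch. On each of the $O(t)$ pieces from Claim~\ref{cl:count}, the set of involved intervals that predate the epoch and cover the piece only shrinks. It thus takes at most one value of size two, and there are $O(t)$ such traces.

Now suppose that $I$ is inserted during the epoch. If $J$ is wide, then it is the last remaining wide interval, which gives at most $t$ traces. If $J$ is narrow, then it contained some $p\in P(C)$ when $I$ was inserted, say with $p\leq x$. Were $J$ not in $A(I)$, then $t+1$ other narrow intervals through $p$ reached further to the right at that time. One of them survives the epoch and would be a third member of the trace.
\end{proof}

A trace $\{I,J\}$ with $J\in A(I)$ is never bad. Any other trace of size two is bad with probability at most $1/(16t^2)$. So these traces contribute $O(1/t)$.

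\begin{claim}\label{cl:prob}
A trace of size $k$ is bad with probability at most $p_k$, where $\sum_{k\geq3}k^2p_k=O(t^{-4})$.
\end{claim}
\begin{proof}[Proof of claim]
Condition on all choices of palettes, and reveal the initial colors in the order of insertion. If a fixed set of $k\leq t^2$ intervals has no unique initial color, then at least $\lceil k/2\rceil$ of its members repeat the color of an earlier member. This has probability at most
\begin{equation}\label{eq:repeat}
2^k\Bigl(\frac{k}{16t^2}\Bigr)^{\lceil k/2\rceil}\leq\Bigl(\frac{k}{4t^2}\Bigr)^{\lceil k/2\rceil}\leq 2^{-k}.
\end{equation}
For $3\leq k\leq t^2$ the middle expression is at most $k^22^{-k}t^{-4}$, so this range contributes $O(t^{-4})$.

For $t^2<k\leq t^3/2$, Chernoff's bound shows that with probability $1-e^{-\Omega(t)}$ between $t/2$ and $t^2$ members choose the second palette. Applying~\eqref{eq:repeat} to these members, we can take $p_k=e^{-\Omega(t)}$. For $k>t^3/2$, the probability that no member is sampled is at most $e^{-k/t^2}$. These two ranges contribute $t^{O(1)}e^{-\Omega(t)}=O(t^{-4})$.
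\end{proof}

By Claims~\ref{cl:count} and~\ref{cl:prob}, the traces of size at least three contribute $O(1/t^2)$. Summing over all epochs gives $O(N/t^2)$ bad traces in expectation. The expected number of sampled intervals is at most $N/t^2$, which completes the proof.
\end{proof}

Taking $t=\Theta(1/\sqrt r)$ gives the upper bound of Theorem~\ref{th:main} for $1/n\leq r<1$.

\section{Conclusions}
We determined the trade-off between colors and expected amortized recolorings over its whole range, and showed that for $r\geq1$ it is attained deterministically in the worst case. Two questions remain.

First, for $r<1$ our upper bound is only amortized. We do not know the optimal number of colors if every single update must make at most $r<1$ recolorings in expectation.

Second, $O(\log n)$ colors suffice without recolorings if there are no deletions, and with one recoloring per update if there are. We do not know whether one algorithm with $O(\log n)$ colors can avoid all recolorings at insertions and make $O(1)$ at each deletion.

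\paragraph{Correction to the wording of Lemma~\ref{le:guards}(a).}
The statement that is proved and used is the following: if one interval is added to $S$, or one request is \emph{removed} from anywhere in the list, then the set of non-guards gains at most one element and loses none.

\end{document}
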